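\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\title{Log singularities and jets of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zz}{\mathbb Z_{\geq 0}}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
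\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a criterion for Kawamata log terminal and log canonical pairs on a
singular variety which applies to jets of every order, in any characteristic.
It comes with a sharp form of the stability lemma of Denef and Loeser.
See Theorems \ref{thm-stable} and \ref{thm-main}.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal variety of dimension $d$ with $rK_X$ Cartier, let $Y$ be a
closed subscheme with ideal $\fa$, and let $q>0$. Whether $(X,qY)$ is
\textit{KLT (Kawamata log terminal)} or \textit{LC (log canonical)} is a
question about divisors over $X$. For smooth $X$ in characteristic zero,
Musta\c{t}\u{a} \cite{Mu} turned it into a question about jet schemes: the pair
is LC iff $\dim L_n(Y)\le (n+1)(d-q)$ for every $n$.

Yasuda \cite{Y} treated singular $X$. Let $\cJ$ be the ideal which compares
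$(\Omega^d_X)^{\otimes r}$ with $\cO_X(rK_X)$, and let $L^e_n(Y)$ be the set of
$n$-jets of $Y$ coming from arcs of $X$ of order $e$ along $\cJ$. His criterion
bounds $\dim L_n^e(Y)+e/r$ in a range $n\ge\theta e$, where the positive integer
$\theta$ depends on $X$, and it requires $Y$ to be thickened until
$\fa\subset\cJ^\theta$. The method was later extended to minimal log
discrepancies \cite{EMY,EM2} and to Mather discrepancies \cite{dFEI}; for
positive characteristic see \cite{Z,IR,dFD2}. The restriction on $n$ comes from
the stability lemma \cite[Lem.~4.1]{DL}. In the improved form of
\cite[\S4]{EM2}, this lemma asks that $n$ be at least the order of the arc along
the Jacobian ideal (see also \cite{CS}). That order can be an arbitrarily large
multiple of $e/r$, even on KLT surfaces. Criteria involving all $n$ are known
for local complete intersections \cite{EM1} and for Mather--Jacobian
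singularities \cite{dFD1,I}, a more restrictive class than the usual one.

In this paper we remove the restriction on $n$. We prove that if $(X,qY)$ is LC,
then
\[
 \dim L^e_n(Y)+\min\{e/r,\ n+1\}\le (n+1)(d-q)\qquad\text{for all } n,e\ge 0,
\]
and that the converse holds as soon as $\fa^r$ is integral over $\cJ$. Strict
inequalities characterize KLT pairs. We also prove that the stability lemma
holds whenever $n+1>e/r$. Thus $\theta$ can be replaced by $1/r$ for every $X$.
Examples show that the minimum in the inequality, the condition on $\fa$ and the
level of stability are all sharp. These results hold in any characteristic.
There is a version for any $Y$ on any normal variety with boundary
(Theorem \ref{thm-general}), and in characteristic zero a version with no
reference to arcs (Theorem \ref{thm-finite}).

We use neither motivic integration nor resolution of singularities. Given a
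family of $n$-jets, we blow up its graph. A conductor estimate shows that either
the relevant chart is smooth along the exceptional divisor, or all exceptional
divisors in it have small discrepancy. The estimate is modelled on the relations
between Jacobians, adjoint ideals and conductors in \cite{LS,Li}, and we derive
it from the existence of big Cohen--Macaulay algebras.

\section{Jets, forms and conductors}

This section collects the tools. The ground field $k$ is algebraically closed,
of arbitrary characteristic. A bar over an ideal denotes its integral closure.

\subsection{Jet schemes and ramified arcs}

We write $L_n(X)$ for the $n$-jet scheme of $X$, $L_\infty(X)$ for the arc
space, and $\pi_n:L_\infty(X)\to L_n(X)$ for the truncation. Jets and arcs are
$k$-points of these schemes. The dimension of a subset of $L_n(X)$ is that of
its closure, and $\dim\emptyset=-\infty$. The order of an arc $\gamma$ along a
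closed subscheme $Y$ is denoted by $F_Y(\gamma)$. For $m\le n+1$, an $n$-jet has
\textit{order $\ge m$ along $Y$} if it pulls the ideal of $Y$ back into $(t^m)$.

If $\dim X=d$, a set $A$ of arcs is \textit{stable at level $n$} if $\pi_n(A)$
is constructible, $A=\pi_n^{-1}\pi_n(A)$, and $\pi_{n'+1}(A)\to\pi_{n'}(A)$ is a
piecewise trivial $\AA^d$-bundle for all $n'\ge n$.

\begin{defn}
A \textit{ramified arc} is a $k$-morphism $\gamma:\Spec W\to X$, where
$W\supset k[t]$ is a discrete valuation ring in which $t$ is not a unit. It is a
\textit{ramified lift} of $\alpha\in L_n(X)$ if $\gamma$ and $\alpha$ induce the
same morphism $\Spec W/(t^{n+1})\to X$. We define $F_Y(\gamma)$ using the
valuation of $W$ for which $t$ has value $1$.
\end{defn}

Ordinary arcs and lifts are the case $W=k[[t]]$.

\subsection{Orders of differential forms}

Let $V$ be the local ring of a prime divisor on a normal variety with function
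field $K'$. Let $v$ be its normalized valuation and $\varpi$ a uniformizer. As
$k$ is perfect, $\Omega_{V/k}$ has a basis containing $d\varpi$. The lattice
\[
 \Omega^{\log}_V:=\Omega_{V/k}+V\,d\varpi/\varpi\ \subset\ \Omega_{K'/k}
\]
contains $df/f$ for every $f\ne0$. For an $i$-form $\eta$ we put
\[
 v(\eta):=\sup\{c\in\ZZ \mid \eta\in\varpi^c\textstyle\bigwedge^i\Omega_V^{\log}\}.
\]
In top degree this is the usual order of vanishing plus one. We call the
multiples $cv$, $c\in\Zz$, \textit{divisorial valuations}, and extend the
notation to them linearly. In particular, the trivial valuation counts as
divisorial.

\begin{lem}\label{lem-restrict}
Let $X$ be a variety of dimension $d\ge1$ with $k(X)\subset K'$. Then
$w:=v|_{k(X)}$ is divisorial, and $w(\eta)\le v(\eta)$ for every nonzero
rational $d$-form $\eta$ on $X$.
\end{lem}

\begin{proof}
If $w$ is trivial, then $k(X)\subset V$ and $v(\eta)\ge0$. Suppose it is not.
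The residue extension of $v$ over $w$ has transcendence degree at most that of
$K'/k(X)$, so the residue field of $w$ has transcendence degree $d-1$ over $k$.
By Zariski's lemma \cite[Lem.~2.45]{KM}, the ring $V_0$ of $w$ is the local ring
of a prime divisor. The inequality holds because $\Omega^{\log}_{V_0}$ maps to
$\Omega^{\log}_V$.
\end{proof}

\subsection{Conductors}

We use two known facts.

\begin{itemize}
\item[(F1)] Let $T$ be a complete local domain containing a field, finite over a
regular local subring $P$. There is a $T$-algebra $C$, flat over $P$, such that
$IC\cap T\subset\overline I$ for every ideal $I\subset T$. Indeed, a balanced
big Cohen--Macaulay $T$-algebra exists and is $P$-flat \cite{HH}, and it has the
last property by \cite[Cor.~10.6, Thm.~5.10]{Ho}.
\item[(F2)] For a finite extension of Dedekind domains with separable fraction
field extension, the different defined by the trace equals the $0$-th Fitting
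ideal of the module of relative differentials. This holds because the extension
is flat and a local complete intersection \cite[Tag 0BWG]{St}.
\end{itemize}

Let $\kappa\supset k$ be a field, $O:=\kappa[[t]]$ and
$P:=O[[z_1,\dots,z_d]]$. We regard $O$ as the $P$-algebra $P/(z)$. The next
proof uses (F1) in the way \cite{MQS} does to compare limit closure with
integral closure.

\begin{lem}\label{lem-lift}
Let $T\supset P$ be a domain finite over $P$, let $V\supset O$ be a discrete
valuation ring finite over $O$, and let $h:T\to V$ be a $P$-algebra map. For
every $\psi\in\Hom_O(V,O)$ there is $\phi\in\Hom_P(T,P)$ whose reduction modulo
$(z)$ is $\psi\circ h$.
\end{lem}

\begin{proof}
Let $M$ be the image of $\Hom_P(T,P)$ in $\Hom_O(T/(z)T,O)$. The latter is the
dual of the finite free $O$-module $(T/(z)T)/\text{torsion}$. Suppose
$\psi h\notin M$. By the theory of elementary divisors, there are $f\in T$ and
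$c>0$ such that every element of $M$ sends $f$ into $t^cO$, while
$\psi h(f)\notin t^cO$. So every $P$-linear map $T\to P$ sends $f$ into
$Q:=(t^c,z_1,\dots,z_d)$.

Take $C$ as in (F1). By flatness, the $P$-linear map $T\to C$ factors through a
finite free $P$-module. Hence $f\in QC\cap T\subset\overline{QT}$. This gives
$h(f)\in t^cV$, so $\psi h(f)\in t^cO$, a contradiction.
\end{proof}

Now let $X=\Spec R$ be a normal variety with a finite separable morphism
$(x_1,\dots,x_d):X\to\AA^d$, $d=\dim X$, and put
$\eta:=dx_1\wedge\dots\wedge dx_d$. Let $\beta:k[x]=k[x_1,\dots,x_d]\to O$ be an
injective $k$-algebra map and $R_\beta:=R\otimes_{k[x]}O$. Then
\[
 R_\beta[1/t]=H_1\times\dots\times H_\mu
\]
with $H_i$ finite separable field extensions of $\kappa((t))$. Let $V$ be the
valuation ring of $H_1$, $v$ its normalized valuation, and $\delta$ the exponent
of the different of $V/O$.

\begin{lem}\label{lem-conductor}
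Let $r\in\ZZ_{>0}$ and $0\ne j\in R$ satisfy $\dv j\ge r\dv\eta$. If $g\in H_1$
and $v(g)+\delta+1>v(j)/r$, then $(g,0,\dots,0)$ lies in the image of $R_\beta$.
\end{lem}

\begin{proof}
Map $k[x]$ to $P$ by $x_i\mapsto\beta(x_i)+z_i$. This identifies $P$ with the
completion of $\kappa[t,x]$ at a rational point. Hence $R\otimes_{k[x]}P$ is a
completion of the excellent normal domain $R\otimes_k\kappa[t]$. It is a product
of normal local domains, each a finite extension of $P$, and its reduction
modulo $(z)$ is $R_\beta$. Let $T$ be the factor to which $H_1$ belongs. It is
enough to find the required element in $T$.

Let $\tau$ be an $r$-th root of $j$, and let $T'$ be the integral closure of $T$
in the field $\Frac(T)(\tau)$. It is finite over $T$. By lying over, $T\to V$
extends to a map $h:T'\to V'$, where $V'\supset V$ is a discrete valuation ring,
finite and free over $V$. Let $\varpi$ be a uniformizer of $V$ and
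$c:=\lfloor v(j)/r\rfloor$. Since $h(\tau)/\varpi^c\in V'\setminus\varpi V'$,
there is a $V$-linear map $\sigma:V'\to V$ with $\sigma(h(\tau))=\varpi^c$. The
hypothesis says that $v(g\varpi^{-c})\ge-\delta$, so
\[
 \psi(y):=\Tr_{H_1/\kappa((t))}\bigl(g\varpi^{-c}\sigma(y)\bigr)
\]
defines an $O$-linear map $V'\to O$. Lift $\psi h$ to $\phi:T'\to P$ by
Lemma \ref{lem-lift}.

The trace $\Tr$ of the separable extension $\Frac T/\Frac P$ identifies
$\Hom_P(T,P)$ with the inverse different $\mathfrak C\subset\Frac T$. So there
is a $T$-linear map $\Phi:T'\to\mathfrak C$ with $\phi(fy)=\Tr(f\Phi(y))$ for
$f\in T$, $y\in T'$. We claim that $G:=\Phi(\tau)$ lies in $T$. Let $\fp$ be a
prime of $T$ of height one. By flatness it lies over a point of $X$ of
codimension at most one, hence over a smooth point. Let $\zeta$ be a local
equation of $\dv\eta$ there. It generates the Fitting ideal of
$\Omega_{X/\AA^d}$, so $\mathfrak C_\fp=\zeta^{-1}T_\fp$ by (F2). As
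$(\tau/\zeta)^r\in T_\fp$, we have $\tau/\zeta\in T'_\fp$, and
$G=\zeta\,\Phi(\tau/\zeta)\in T_\fp$. Since $T$ is normal, the claim follows.

For $f\in T$, write $f_i$ for its image in $H_i$. Because $\beta$ is injective,
$T$ is finite \'etale over $P$ at the prime $(z)$, and there the trace commutes
with reduction. Reducing $\Tr(fG)=\phi(f\tau)$ modulo $(z)$, we get
\[
 \sum_i\Tr_{H_i/\kappa((t))}(f_iG_i)=\Tr_{H_1/\kappa((t))}(f_1g)
 \qquad(f\in T).
\]
The trace form is nondegenerate, so $G_1=g$ and the other $G_i$ vanish.
\end{proof}

\section{Main theorem}

Let $X$ be a normal variety of dimension $d\ge1$, $\Delta$ an effective
$\QQ$-divisor, and $r$ a positive integer such that $r\Delta$ is integral. By
the \textit{$\QQ$-Gorenstein case} we mean the case where $\Delta=0$ and $rK_X$
is Cartier. Let $Y\subset X$ be a closed subscheme with ideal $\fa\neq0$, and
let $q>0$ be a real number.

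For a nonzero rational $d$-form $\eta$, consider the fractional ideal
$\fj_\eta:=\cO_X(-r(\dv\eta+\Delta))$. For a divisorial valuation $w$ with
center on $X$, put
\[
 a(w):=w(\eta)-w(\fj_\eta)/r .
\]
This does not depend on $\eta$, and it is $0$ for the trivial valuation.

\begin{defn}
The pair $(X,\Delta+qY)$ is \textit{LC}, resp.\ \textit{KLT}, if
$a(\ord_E)-q\ord_E\fa$ is nonnegative, resp.\ positive, for all prime divisors
$E$ over $X$.
\end{defn}

If $r(K_X+\Delta)$ is Cartier, then $a(\ord_E)$ is the log discrepancy and these
are the usual notions. If $\Delta=0$ and $X$ is arbitrary, then $a(\ord_E)$ is
the $r$-th limiting log discrepancy of de Fernex and Hacon \cite{dFH}, whose
definition asks for the above condition for some $r$.

Let $\cJ$ be the image of
$(\Omega_X^d)^{\otimes r}\otimes\cO_X(-r(K_X+\Delta))\to\cO_X$, and $Z$ the
subscheme it defines. In the $\QQ$-Gorenstein case these agree with $\cJ$ and
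$Z$ of \cite{Y}. If $X\subset\AA^N$ is affine and $dx_I$ runs over the $d$-fold
wedge products of $dx_1,\dots,dx_N$, then
\begin{equation}\label{eq-J}
 \cJ=\fj_\eta\cdot\Bigl(\sum_I\cO_X\,\frac{dx_I}{\eta}\Bigr)^r .
\end{equation}

All our results depend on the next proposition, whose proof is postponed to
Section \ref{sec-families}.

\begin{prop}\label{prop-key}
Let $S\subset L_n(X)$ be an irreducible closed subset in which the jets having a
ramified lift are dense. Then there are a dense open subset $S^\circ\subset S$,
an integer $e_S$ with $0\le e_S\le r(n+1)$, a divisorial valuation $w$ with
center on $X$, and an integer $b>0$ with the following properties.
\begin{enumerate}
\item Every ramified lift of a jet in $S^\circ$ has $F_Z\ge e_S$.
\item Suppose $e_S<r(n+1)$. Then every jet in $S^\circ$ has an ordinary lift
with $F_Z=e_S$, and in the $\QQ$-Gorenstein case all its ramified lifts have
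$F_Z=e_S$. For $n'\ge n$ there are isomorphisms
$\pi_{n'}\pi_n^{-1}(S^\circ)\cong S^\circ\times\AA^{d(n'-n)}$ which turn the
truncation maps into projections.
\item We have $w(\cJ)\ge be_S$ and
\[
 a(w)\le b\,\bigl((n+1)d-\dim S-e_S/r\bigr).
\]
If the jets in $S$ have order $\ge m$ along $Y$, where $0\le m\le n+1$, then
$w(\fa)\ge bm$.
\end{enumerate}
\end{prop}

For $S$ and $m$ as in (3), it follows that
\begin{equation}\label{ineq-upper}
 \dim S+e_S/r+qm\le(n+1)d\qquad\text{if $(X,\Delta+qY)$ is LC.}
\end{equation}
If $(e_S,m)\ne(0,0)$, then $w$ is nontrivial, so the inequality is strict when
the pair is KLT.

For $e\in\Zz$, let $A_e\subset L_\infty(X)$ be the set of arcs with $F_Z=e$. As
in \cite{Y}, we set $L_n^e(Y):=L_n(Y)\cap\pi_n(A_e)$.

\begin{thm}\label{thm-stable}
In the $\QQ$-Gorenstein case, $A_e$ is stable at level $n$ whenever $n+1>e/r$.
\end{thm}

\begin{proof}
Let $S\subset L_n(X)$ be irreducible and closed, with $S\cap\pi_n(A_e)$ dense in
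$S$. By Proposition \ref{prop-key}(1), $e_S\le e<r(n+1)$. By (2), we have
$e_S=e$, $S^\circ\subset\pi_n(A_e)$ and $\pi_n^{-1}(S^\circ)\subset A_e$, and
the truncation maps over $S^\circ$ are trivial $\AA^d$-bundles. By noetherian
induction, $\pi_n(A_e)$ is a finite disjoint union of such sets $S^\circ$.
\end{proof}

The lower bound that we need is essentially known (cf.\ \cite{DL,dFEI,dFD2}). We
include a proof which covers every level and every characteristic.

\begin{lem}\label{lem-lower}
Let $E$ be a prime divisor over $X$, $e:=\ord_E\cJ$ and $m:=\ord_E\fa$. Then
$a(\ord_E)+e/r\ge1$, and for every $n\in\Zz$,
\[
 \dim\pi_n\bigl(A_e\cap F_Y^{-1}(m)\bigr)+e/r\ge(n+1)d-a(\ord_E).
\]
\end{lem}

\begin{proof}
We may assume $X\subset\AA^N$. Take a birational morphism $X'\to X$, where $X'$
is smooth with \'etale coordinates $z_1,\dots,z_d$ and $E=\{z_1=0\}$. After
shrinking $X'$, the ideals $\cJ$ and $\fa$ pull back to $(z_1^e)$ and $(z_1^m)$,
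and the $d\times d$ minors of $(\partial x/\partial z)$ generate an ideal
$(z_1^c)$. By \eqref{eq-J}, $c+1=a(\ord_E)+e/r$.

The arcs of $X'$ of order $1$ along $E$ map to $A_e\cap F_Y^{-1}(m)$, and their
$n$-jets form a variety of dimension $(n+1)d-1$. At such a jet, the tangent
space to the fiber of $L_n(X')\to L_n(\AA^N)$ is the kernel of
$(\partial x/\partial z)$ on $(k[t]/(t^{n+1}))^d$. By elementary divisors it has
dimension at most $c$. So the image has dimension at least $(n+1)d-1-c$.
\end{proof}

\begin{thm}\label{thm-main}
Assume that we are in the $\QQ$-Gorenstein case. Let $l\in\ZZ_{>0}$, let $lY$ be
the subscheme defined by $\fa^l$, and consider the inequality
\begin{equation}\label{ineq-main}
 \dim L_n^e(lY)+\min\{e/r,\ n+1\}\le(n+1)(d-q/l).
\end{equation}
\begin{enumerate}
\item If $(X,qY)$ is LC, then \eqref{ineq-main} holds for all $n,e\in\Zz$. If it
is KLT, then all these inequalities are strict.
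\item Suppose $\fa^{lr}\subset\overline\cJ$. If \eqref{ineq-main} holds for all
$n,e\in\Zz$ with $e\le r(n+1)$, then $(X,qY)$ is LC. If it is strict for these
$n,e$, then $(X,qY)$ is KLT.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $(Y,q)$ by $(lY,q/l)$, we may assume $l=1$.

(1): Let $S$ be an irreducible component of the closure of $L^e_n(Y)$. By
Proposition \ref{prop-key}(2), $e_S$ is either $r(n+1)$ or $e$. Hence
$e_S/r\ge\min\{e/r,n+1\}$. Now apply \eqref{ineq-upper} with $m=n+1$.

(2): Let $E$, $e$, $m$ be as in Lemma \ref{lem-lower}. The assumption on $\fa$
gives $e\le rm$. If $m=0$, then $e=0$ and $a(\ord_E)\ge1>qm$. If $m>0$, put
$n:=m-1$. Then $e\le r(n+1)$ and
$\pi_n(A_e\cap F_Y^{-1}(m))\subset L_n^e(Y)$. By the lemma,
\[
 md-a(\ord_E)\le\dim L^e_n(Y)+e/r\le m(d-q).
\]
So $a(\ord_E)\ge qm$, strictly if \eqref{ineq-main} is strict.
\end{proof}

With one more index we can drop all assumptions on $X$, $\Delta$ and $Y$. Let
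$M_n^{e,m}$ be the set of $\alpha\in\pi_n(L_\infty(X))$ such that $F_Z\ge e$ and
$F_Y\ge m$ on the whole of $\pi_n^{-1}(\alpha)$.

\begin{thm}\label{thm-general}
The pair $(X,\Delta+qY)$ is LC iff
\[
 \dim M_n^{e,m}+e/r+qm\le(n+1)d
\]
for all $n,e,m\in\Zz$ with $\max\{e/r,m\}\le n+1$. It is KLT iff the inequality
is strict for all such $n,e,m$ with $(e,m)\ne(0,0)$.
\end{thm}

\begin{proof}
`Only if' part: For a component $S$ of the closure of $M_n^{e,m}$, we have
$e_S\ge e$ by Proposition \ref{prop-key}(2). Apply \eqref{ineq-upper}.

`If' part: Let $E$, $e$, $m$ be as in Lemma \ref{lem-lower}. If $e=m=0$, then
$a(\ord_E)\ge1$. Otherwise take $n\ge\max\{e,m\}$. Then
$\pi_n(A_e\cap F_Y^{-1}(m))\subset M_n^{e,m}$, and the lemma gives
$a(\ord_E)\ge qm$, resp.\ $a(\ord_E)>qm$.
\end{proof}

In characteristic zero, arcs can be replaced by jets of an explicit order. For
$0\le e\le r(n+1)$, let $\tilde L_n^e(Y)$ be the set of $n$-jets of $Y$ which
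extend to an $r(d+2)(n+1)$-jet of $X$ having order $\ge e$ along $Z$.

\begin{thm}\label{thm-finite}
Assume that we are in the $\QQ$-Gorenstein case, that $k$ has characteristic
zero, and that $\fa^r\subset\overline\cJ$. Then $(X,qY)$ is LC iff
\[
 \dim\tilde L^e_n(Y)+e/r\le(n+1)(d-q)
\]
for all $n,e\in\Zz$ with $e\le r(n+1)$. It is KLT iff all these inequalities are
strict.
\end{thm}

\begin{proof}
`Only if' part: The variety $X\times\AA^1$ is LC, hence Du Bois \cite{KK}. An
ideal $I_0$ with $c$ generators in a Du Bois local ring satisfies
$\overline{I_0^{c+1}}\subset I_0$ \cite{MMRS}. A proper ideal $I$ of the local
ring of $X\times\AA^1$ at a closed point has a reduction with $d+1$ generators,
so $\overline{I^{d+2}}\subset I$.

Put $h:=r(n+1)$ and let $\beta$ be an $h(d+2)$-jet of order $\ge e$ along $Z$,
given in an affine chart by polynomials $\beta_i(t)$. Let
$I:=(x_i-\beta_i(t))_i$ in the local ring at $(\beta(0),0)$. The quotient by $I$
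maps onto $k[t]/(t^{h(d+2)+1})$. So $t^{h(d+2)}\notin I$, and therefore
$t^h\notin\overline I$. By the valuative criterion \cite[Thm.~6.8.3]{HS}, some
discrete valuation ring $W$ dominating the local ring satisfies
$IW\subset t^hW$. This is a ramified arc congruent to $\beta$ modulo $t^h$.

Thus every jet in $\tilde L^e_n(Y)$ has a ramified lift with $F_Z\ge e$. For a
component $S$ of the closure of $\tilde L_n^e(Y)$, Proposition
\ref{prop-key}(2) gives $e_S\ge e$. Apply \eqref{ineq-upper} with $m=n+1$.

`If' part: Use $L_n^e(Y)\subset\tilde L_n^e(Y)$ and Theorem \ref{thm-main}(2).
\end{proof}

In the following examples $k$ has characteristic zero, $X$ is a cone,
$\mathfrak m$ is the ideal of the vertex, and $\mu$ is the order of an arc along
$\mathfrak m$.

\begin{ex}
Let $X=\{x_0^h+\dots+x_d^h=0\}$ with $2\le h\le d$, and $r=1$. Then
$F_Z=(h-1)\mu$. Blowing up the vertex shows that, for $\fa=\mathfrak m^c$, the
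pair $(X,qY)$ is LC iff $qc\le d+1-h$. The $n$-jets of the arcs of order $\mu$
form a set of dimension $d(n+1-\mu')$, where $\mu':=\min\{\mu,n+1\}$.

Take $h=2$, $\fa=\mathfrak m$ and $q=d-1$, so that the pair is LC. For every
$e\ge n+1$, the set $L_n^e(Y)=\pi_n(A_e)$ is the zero jet alone, and
\eqref{ineq-main} is an equality. So the minimum in \eqref{ineq-main} cannot be
replaced by anything larger there. Moreover $A_{n+1}$ is not stable at level
$n$, so Theorem \ref{thm-stable} is sharp.

Take $h\ge3$, $\fa=\mathfrak m^{h-2}$ and $q=(d+2-h)/(h-2)$, so that the pair is
not LC. If $L_n^e(Y)\ne\emptyset$, then $e=(h-1)\mu$ with
$\mu'\ge(n+1)/(h-2)$. The left side of \eqref{ineq-main}, for $l=1$, is then at
most
\[
 (n+1)(d+1)-d\mu'\le(n+1)(d-q).
\]
Here $F_Y=\frac{h-2}{h-1}F_Z$. The assumption of Theorem \ref{thm-main}(2) means
$lF_Y\ge F_Z/r$, and we see that it cannot be weakened to $lF_Y\ge cF_Z/r$ for
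any universal constant $c<1$.
\end{ex}

\begin{ex}
Let $X\subset\AA^{h+1}$ be the cone over the rational normal curve of degree
$h\ge2$, a KLT surface. Its Jacobian ideal has order $(h-1)\mu$, whereas
$F_Z/r=(2-2/h)\mu$. The Jacobian bound gives stability for $n\ge(h-1)\mu$, and
Theorem \ref{thm-stable} gives it for $n\ge2\mu-1$ independently of $h$. Also,
$\dim L_1(Y)=h+1$ for $\fa=\mathfrak m^2$. So the requirement that jets extend
cannot be deleted from Theorem \ref{thm-finite}.
\end{ex}

\begin{rem}
By Theorem \ref{thm-stable}, the codimension of $A_e\cap\{F_Y\ge m\}$, which
enters the formula of \cite{EMY} for minimal log discrepancies, can be read off
at any level with $n+1>e/r$ and $n+1\ge m$. We do not extend that formula to the
levels $n+1\le e/r$, because there we have no control over $b$. For $n=0$, such
an extension would contain Shokurov's conjectural bound $d-1$ for the minimal
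log discrepancy at a singular point. For the bound $d$, see the preprint
\cite{La}.
\end{rem}

\section{Families of jets}\label{sec-families}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Put $\rho:=n+1$, $s:=\dim S$ and $K:=k(S)$. We freely replace $S$ by dense
affine open subsets; the last one will be $S^\circ$. In particular we may assume
$X=\Spec R\subset\AA^N$.

\textit{Step 1: The blow-up.}
The universal jet over $S$ is given by polynomials
$\alpha_i(t)=\sum_{c=0}^n\alpha_{ic}t^c\in\cO(S)[t]$, and the $\alpha_{ic}$
generate $K$ over $k$. In the function field $K'$ of $S\times X\times\AA^1$, put
\[
 u_i:=\frac{x_i-\alpha_i(t)}{t^\rho},\qquad B:=\cO(S)[t,u_1,\dots,u_N].
\]
Then $R\subset B$ and $B[1/t]=(\cO(S)\otimes_kR)[t,1/t]$. The ramified lifts
$\Spec W\to X$ of $\alpha\in S$ correspond to the $k[t]$-algebra maps $B\to W$
which restrict on $\cO(S)$ to evaluation at $\alpha$. So $\Spec B/tB$ dominates
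$S$, by our assumption. Writing $B_K:=B\otimes_{\cO(S)}K$, we conclude that
$B_K/tB_K$ is nonzero, of pure dimension $d$.

After a general $k$-linear change of coordinates, $B_K/tB_K$ is finite over
$K[u]:=K[u_1,\dots,u_d]$, and $p:=(x_1,\dots,x_d):X\to\AA^d$ is finite and
separable. Put $\eta:=dx_1\wedge\dots\wedge dx_d$ and $\fj:=\fj_\eta\subset R$.

Let $\tilde B$ be the normalization of $B_K$. Let $V_1,\dots,V_\nu$ be its
localizations at the minimal primes of $t\tilde B$, with normalized valuations
$v_i$. Each component of $\Spec\tilde B/t\tilde B$ is $d$-dimensional and finite
over $\Spec K[u]$, so each $V_i$ contains the field $\kappa:=K(u_1,\dots,u_d)$.
Fix a generator $\xi$ of $\bigwedge^s\Omega_{K/k}$ and put
\[
 \lambda_i:=v_i\Bigl(\eta\wedge\frac{dt}t\wedge\xi\Bigr)-\frac{v_i(\fj)}r .
\]
Since $dx_i\equiv t^\rho du_i$ modulo $dt$ and $\Omega_{K/k}$, we have
\begin{equation}\label{eq-forms}
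 dx_I\wedge\frac{dt}t\wedge\xi=t^{d\rho}\,du_I\wedge\frac{dt}t\wedge\xi .
\end{equation}
Steps 2 and 3 treat two complementary cases. In each we define $e_S$, prove (1)
and (2), and show that
\begin{equation}\label{ineq-lambda}
 v_1(\cJ)\ge e_S\,v_1(t),\qquad \lambda_1\le(d\rho-e_S/r)\,v_1(t).
\end{equation}

\textit{Step 2: The case $\lambda_i\le(d-1)\rho\,v_i(t)$ for all $i$.}
Put $e_S:=r\rho$, so that (2) is vacuous. By \eqref{eq-J} and \eqref{eq-forms},
\[
 v_i(\cJ)=r\min_Iv_i\Bigl(dx_I\wedge\frac{dt}t\wedge\xi\Bigr)-r\lambda_i
 \ge rd\rho\,v_i(t)-r\lambda_i\ge r\rho\,v_i(t).
\]
This proves \eqref{ineq-lambda} and shows that $t^{-r\rho}\cJ\subset\tilde B$.
After shrinking $S$, the elements of $t^{-r\rho}\cJ$ are integral over $B$.
Valuation rings are integrally closed, so (1) follows.

\textit{Step 3: The case $\lambda_i>(d-1)\rho\,v_i(t)$ for some $i$.}
Say $i=1$. We apply Lemma \ref{lem-conductor} to $O=\kappa[[t]]$, to the map
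$\beta(x_i)=\alpha_i(t)+t^\rho u_i$ $(i\le d)$, and to an element $j\in\fj$ with
$v_1(j)=v_1(\fj)$. Since $\kappa(t)=K(t,x_1,\dots,x_d)$, the map $\beta$ is
injective and $K'=R\otimes_{k[x]}\kappa(t)$. Hence
$R_\beta[1/t]=K'\otimes_{\kappa(t)}\kappa((t))$ is the product of the
completions of $K'$ at the places over $t=0$. The completions
$\hat V_1,\dots,\hat V_\nu$ are the valuation rings of some of these factors.

By (F2), the exponent $\delta$ of the different of $\hat V_1/O$ is the length of
$\Omega_{V_1/\kappa[t]}$. This is the usual order of vanishing of the top form
$du_1\wedge\dots\wedge du_d\wedge dt\wedge\xi$. So \eqref{eq-forms} gives
\begin{equation}\label{eq-delta}
 \lambda_1=(d\rho-1)\,v_1(t)+\delta+1-v_1(j)/r .
\end{equation}
The assumption on $\lambda_1$ now reads $v_1(t^n)+\delta+1>v_1(j)/r$. By the
lemma, the image of $R_\beta$ in $\prod_i\hat V_i$ contains
$t^n\hat V_1\times0\times\dots\times0$.

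On the other hand, $R_\beta$ is generated over $O$ by $x_1,\dots,x_N$, and
$x_c-\alpha_c(t)\in t^{n+1}V_i$ for all $c$ and $i$. So the image lies in the
subring $O+t^{n+1}\prod_i\hat V_i$. Dividing by $t^n$, we obtain
\[
 \hat V_1\times0\times\dots\times0\ \subset\ O+t\prod_i\hat V_i .
\]
Applied to $(1,0,\dots,0)$, this forces $\nu=1$. It also gives
$V_1/tV_1=\kappa$, so $v_1(t)=1$ and $\delta=0$. Put $e_S:=v_1(\fj)$. Then
$\lambda_1=d\rho-e_S/r$ by \eqref{eq-delta}, and hence $e_S<r\rho$.

As $\tilde B$ is normal, $\tilde B/t\tilde B$ embeds in $V_1/tV_1=\kappa$. Being
finite over $K[u]$, it equals $K[u]$. So the finite module $\tilde B/B_K$ is
equal to $t$ times itself. It is also killed by a power of $t$, since $B_K[1/t]$
is normal. Thus $B_K=\tilde B$, and after shrinking $S$ we have
$B/tB=\cO(S)[u]$. Since $t$ is not a zero divisor, the $t$-adic completion of
$B$ is $\cO(S)[u][[t]]$. Therefore the ordinary lifts of $\alpha\in S$ are
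obtained by choosing $u_1,\dots,u_d\in k[[t]]$ freely, the other $u_i$ being
given by fixed elements of $\cO(S)[u][[t]]$. This exhibits
$\pi_{n'}\pi_n^{-1}(S)$ as the graph of a morphism on $S\times\AA^{d(n'-n)}$,
which is the last assertion of (2).

The description of the completion also shows that
$\Spec B\to\Spec\cO(S)[u,t]$ is \'etale on an open set $U$ containing
$D:=\{t=0\}\cong S\times\AA^d$. Every ramified lift factors through $U$. On $U$,
the differentials $du_1,\dots,du_d$ form a basis of $\Omega_{B/\cO(S)[t]}$, so
the functions $dx_I/\eta$ are regular by \eqref{eq-forms}. Thus \eqref{eq-J}
gives
\[
 \cJ\cO_U=\fj\cO_U=t^{e_S}\fj',
\]
where $\fj'\subset\cO_U$ is an ideal not vanishing identically on $D$. This
proves (1) and \eqref{ineq-lambda}. After shrinking $S$, the ideal $\fj'$
vanishes identically on no fiber of $D\to S$. Then every $\alpha\in S$ has an
ordinary lift with $F_Z=e_S$.

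In the $\QQ$-Gorenstein case, $\fj'$ is locally principal. A point of
$U\setminus D$ lies over a point of $X$ where $p$ is \'etale, and there $\fj$ is
the unit ideal. So the zero set of $\fj'$ is a proper closed subset of $D$. By
the principal ideal theorem it is empty. Hence all ramified lifts have
$F_Z=e_S$, and (2) is proved.

\textit{Step 4: Restriction to $X$.}
Put $V:=V_1$, $v:=v_1$, $b:=v(t)$ and $w:=v|_{k(X)}$. By Lemma
\ref{lem-restrict}, $w$ is divisorial, and it has a center on $X$ because
$R\subset V$. We have $w(\cJ)\ge be_S$ by \eqref{ineq-lambda}. For a polynomial
$f$ we have $f(x)\equiv f(\alpha(t))$ modulo $t^\rho V$, which gives the
assertion on $w(\fa)$. It remains to prove
\begin{equation}\label{ineq-gain}
 v\Bigl(\eta\wedge\frac{dt}t\wedge\xi\Bigr)\ge v(\eta)+sb .
\end{equation}
Indeed, Lemma \ref{lem-restrict} and \eqref{ineq-lambda} then give
\[
 a(w)\le v(\eta)-v(\fj)/r\le\lambda_1-sb\le b\,(d\rho-s-e_S/r).
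\]

Consider the projection $\Omega_{K'/k}\to K'\otimes_K\Omega_{K/k}$, whose kernel
is spanned by $\Omega_{k(X)/k}$ and $dt$. Let $\Lambda$ be the image of
$\Omega_V^{\log}$. It contains $\Lambda_0:=V\otimes_K\Omega_{K/k}$. The kernel
of $\Omega_V^{\log}\to\Lambda$ is a direct summand of rank $d+1$, so taking
determinants gives
\[
 v\Bigl(\eta\wedge\frac{dt}t\wedge\xi\Bigr)
 =v\Bigl(\eta\wedge\frac{dt}t\Bigr)+\length(\Lambda/\Lambda_0)
 \ge v(\eta)+\length(\Lambda/\Lambda_0).
\]
The image of $-du_i$ in $\Lambda$ is
$\omega_i:=t^{-\rho}\sum_{c=0}^nt^c\,d\alpha_{ic}$. Over $O':=K[t]_{(t)}$,
consider the lattices
\[
 M_0:=O'\otimes_K\Omega_{K/k}\ \subset\ M:=M_0+\sum_{i=1}^NO'\omega_i
\]
and their duals $M^*\subset M_0^*=O'\otimes_K\Der_k(K)$. If
$\partial\in\Der_k(K)$ lies in $M^*$, then
$\sum_{c\le n}t^c\,\partial\alpha_{ic}$ is divisible by $t^{n+1}$ for each $i$.
Hence $\partial$ kills all the $\alpha_{ic}$, and $\partial=0$. So the
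$s$-dimensional $K$-vector space $\Der_k(K)$ embeds in $M_0^*/M^*$, and
\[
 \length_{O'}(M/M_0)=\length_{O'}(M_0^*/M^*)\ge s .
\]
The flat base change $O'\to V$ multiplies lengths by $b$, and
$\Lambda_0=V\otimes M_0\subset V\otimes M\subset\Lambda$. Therefore
$\length(\Lambda/\Lambda_0)\ge sb$. This proves \eqref{ineq-gain}, and with it
the proposition.
\end{proof}

\end{document}
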